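\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Db}{\mathbf D^b}

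\begin{document}

\title[Derived inequivalent noncommutative resolutions]{Derived inequivalent noncommutative resolutions in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Noncommutative resolution, Bondal--Orlov conjecture, Gorenstein order, Ore extension, spherical object}
\subjclass[2020]{14A22, 16E35, 16S38, 16E65, 16G50}

\begin{abstract}
Noncommutative crepant resolutions of a module-finite algebra are known to be derived equivalent in dimension at most $3$. We prove that this noncommutative form of the Bondal--Orlov conjecture fails in dimension $5$, and in every higher dimension. We construct a Gorenstein order with two noncommutative resolutions, both given by maximal Cohen--Macaulay generators, which are derived equivalent Zariski locally but not globally. The construction uses a family of $4$-dimensional regular algebras in which a spherical module has no spherical limit. It also yields two commonly graded AS-regular algebras of dimension $5$ with an equivalence of noncommutative quasi-projective spaces that lifts to no derived equivalence.
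\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal and Orlov \cite{BO} conjectured that two crepant resolutions of a variety are derived equivalent, and Van den Bergh \cite{V} extended the conjecture to noncommutative crepant resolutions. It has since been studied for singularities that are themselves noncommutative. Iyama and Reiten \cite[Corollary 8.8]{IR} proved it for module-finite algebras of dimension at most $3$. Qin, Wang and Zhang \cite{QWZ} proved it in dimensions $2$ and $3$ for noncommutative quasi-resolutions. In the same two dimensions, it was obtained for AS-Gorenstein isolated singularities by Li, Shen and Wu \cite{LSW}, and for balanced CM isolated singularities by Li and Wu \cite[Theorem 5.12]{LW}. In higher dimensions, Iyama and Wemyss \cite{IW1} gave a sufficient condition for derived equivalence.

We work with the following notion. The terminology for orders is recalled in Section \ref{sec:prelim}.

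\begin{definition}\label{def:res}
Let $A$ be a Gorenstein order over a polynomial ring $R$ in $d$ variables. A \emph{noncommutative resolution} of $A$ is an algebra $\End_A(M)$ which is an $R$-order of global dimension $d$, where $M$ is a maximal Cohen--Macaulay (for short, MCM) generator that is projective in codimension one.
\end{definition}

This is \cite[Definition 1.1]{LW} with orders in place of graded isolated singularities. Every such algebra is a noncommutative crepant resolution in the sense of \cite[Section 8]{IR}. The results above lead to the following question.

\begin{question}\label{question}
Are all noncommutative resolutions of $A$ derived equivalent when $d\geqslant 4$?
\end{question}

Our main theorem answers it in the negative for every $d$ other than $4$. The base field $k$ is algebraically closed of characteristic $0$.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
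For every $d\geqslant 5$, there are a Gorenstein order $A$ over a polynomial ring $R$ in $d$ variables and two noncommutative resolutions $B$ and $B'$ of $A$ such that
\begin{itemize}
\item[(1)] $B$ and $B'$ are derived equivalent over each of two open sets covering $\Spec R$;
\item[(2)] $B$ and $B'$ are not derived equivalent as $k$-algebras.
\end{itemize}
\end{theorem}

In (2), no compatibility with $A$ or with $R$ is required of an equivalence. The same construction has a consequence in the graded setting of \cite{LW}. There two quasi-resolutions are related by an equivalence of noncommutative quasi-projective spaces, which plays the role of a birational map. One expects a derived equivalence to extend this map.

\begin{theorem}[Theorem \ref{thm:graded}]\label{intro:graded}
There are noetherian commonly graded AS-regular algebras $B$ and $B'$ of dimension $5$ and an equivalence $(\qgr B',s)\cong(\qgr B,s)$ which is induced by no equivalence $\Db(\gr B')\to\Db(\gr B)$ commuting with the degree shift.
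\end{theorem}

We point out what is not proved. The order $A$ in Theorem \ref{intro:main} is noncommutative, and its singularities are not isolated. The two algebras in Theorem \ref{intro:graded} are derived equivalent, by an equivalence that does not extend the given one. So we do not decide the conjecture for commutative rings, nor the existence of an abstract derived equivalence for graded isolated singularities. The case $d=4$ of Question \ref{question} is also left open.

Here is the idea for $d=5$. The algebra $B$ is a flat family of $4$-dimensional AS-regular algebras over the affine line. In a general fibre, a certain simple module is spherical, so mutating three times at its vertex gives back the same algebra. In two special fibres it is not spherical. We perform the triple mutation near one special fibre only, and glue to obtain $B'$. The special fibres have an extra grading, whose Euler form at $q=-1$ is positive semidefinite. This imposes a congruence modulo $2$ on all their spherical objects. For $B$ the two congruences coincide, while for $B'$ they differ by a reflection. Hence $B'$ has fewer classes of families of spherical objects than $B$.

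The closest earlier construction is due to Hu and Schimpf \cite{HS}. They glue derived categories along a spherical twist to obtain inequivalent strongly crepant \emph{categorical} resolutions of a projective fourfold. In our example the twist is a third syzygy, so the gluing takes place on modules and produces an algebra. Our obstruction to an equivalence is also different from theirs. We use mutation in the form developed by Iyama and Wemyss \cite{IW2}, and the gradability argument of Keller, Murfet and Van den Bergh \cite{KMV}. The algebra $\Lambda$ below is a degenerate form of the algebra of Laufer's flop described in \cite{AM}.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and defines spherical families. Section \ref{sec:family} constructs $B$ and computes its Euler form. Section \ref{sec:spherical} proves the congruence. Section \ref{sec:res} constructs $A$ and $B'$, and Section \ref{sec:main} proves the two theorems.

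\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Let $\omega\in k$ be a primitive cube root of unity. Modules are right modules, and equivalences are $k$-linear. For a noetherian algebra $C$, we write $\proj C$ for the category of finitely generated projective modules and $\per C$ for the perfect derived category. If $F$ is perfect and $G$ has finite-dimensional total cohomology, put
\[
\chi(F,G)=\sum_j(-1)^j\dim_k\Hom(F,G[j]).
\]
For commonly graded algebras and their quotient categories we follow \cite{LW}.

\subsection{Orders}
Let $R$ be a polynomial ring in $d$ variables, and put $(-)^\vee=\Hom_R(-,R)$. A module over a module-finite $R$-algebra $C$ is \emph{MCM} if it is finitely generated and projective over $R$. If $C$ itself is MCM, it is an \emph{$R$-order}. An order $C$ is \emph{Gorenstein} if $C^\vee$ is a progenerator, and \emph{non-singular} if it has global dimension $d$. The Nakayama functor is $\nu=\Hom_C(-,C)^\vee$.

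\begin{lemma}\label{lem:orders}
Let $C$ be an $R$-order.
\begin{itemize}
\item[(1)] If $C$ has global dimension at most $d$, then it is non-singular and all its MCM modules are projective.
\item[(2)] If $C$ is Gorenstein, then an MCM module is projective at every prime of $R$ where it has finite projective dimension. In particular, a Gorenstein order of finite global dimension is non-singular.
\item[(3)] For bounded complexes $T,T'$ over $\proj C$, we have $\Hom^\bullet(T,\nu T')\cong\Hom^\bullet(T',T)^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from \cite[Propositions 2.1 and 2.3]{IR}. For (2), an MCM module $X$ satisfies $\Ext^j_C(X,C^\vee)\cong\Ext^j_R(X,R)=0$ for $j>0$, and hence $\Ext^j_C(X,C)=0$ for $j>0$. This gives the first assertion, and the second follows since $d$-th syzygies are MCM. Part (3) is checked termwise.
\end{proof}

If $T$ is a tilting complex over an $R$-order $C$ and $\End(T)$ is again an $R$-order, then there is an $R$-linear equivalence $\per\End(T)\to\per C$ sending $\End(T)$ to $T$, compatibly with their endomorphisms \cite{Ri}.

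\subsection{Spherical families}
Our derived invariant is defined as follows.

\begin{definition}\label{def:family}
Let $C$ be an order of dimension $d$. An object $\cF\in\per C$ is a \emph{spherical family} if
\begin{itemize}
\item[(1)] $\End(\cF)$ is a polynomial ring in $d-4$ variables;
\item[(2)] $\Hom(\cF,\cF[4])$ is a free left $\End(\cF)$-module of rank one;
\item[(3)] $\Hom(\cF,\cF[j])=0$ for $j\neq0,4$.
\end{itemize}
For two spherical families, put
$\langle\cF,\cG\rangle=\sum_j(-1)^j\rank_{\End(\cG)}\Hom(\cF,\cG[j])$.
\end{definition}

The definition does not refer to $R$. So every triangle equivalence preserves spherical families and their pairing.

\section{A family of regular algebras}\label{sec:family}

\subsection{A three-dimensional Jacobian algebra}
Consider the quiver with vertex idempotents $\varepsilon_0,\varepsilon_1$, loops $x,y$ at $1$, a loop $w$ at $0$, and arrows $a=\varepsilon_0a\varepsilon_1$ and $b=\varepsilon_1b\varepsilon_0$. Let $\Lambda$ be the Jacobian algebra of the potential $x^2y+bay^2-wab$. Its relations are
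\begin{equation}\label{eq:rel}
xy+yx=0,\quad x^2+yba+bay=0,\quad y^2b=bw,\quad ay^2=wa,\quad ab=0.
\end{equation}
We grade $\Lambda$ by
\[
\deg x=3,\qquad \deg y=\deg a=\deg b=2,\qquad \deg w=4 .
\]
Put
\[
H(q)=\begin{pmatrix}1-q^8&q^6-q^2\\ q^6-q^2&1-q^2-q^3+q^5+q^6-q^8\end{pmatrix}.
\]

\begin{lemma}\label{lem:Lambda}
\begin{itemize}
\item[(1)] The matrix Hilbert series of $\Lambda$ is $H(q)^{-1}$, and $\Lambda$ has global dimension $3$. With $P_v=\varepsilon_v\Lambda$, the two graded simple modules have the resolutions
\begin{gather*}
0\to P_0(-8)\to P_0(-4)\oplus P_1(-6)\to P_0(-4)\oplus P_1(-2)\to P_0,\\
0\to P_1(-8)\to P_0(-6)\oplus P_1(-5)\oplus P_1(-6)\to P_0(-2)\oplus P_1(-2)\oplus P_1(-3)\to P_1.
\end{gather*}
\item[(2)] The elements
\[
\sigma=w+y^2,\qquad \xi=x^2-ayb,\qquad \eta=xba+bax+axb
\]
are central and algebraically independent, and $\Lambda$ is a free module of finite rank over $k[\sigma,\xi,\eta]$.
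\end{itemize}
\end{lemma}

\begin{proof}
(1) Multiplying the second relation by $a$ gives $ax^2=-ayba$. Order paths by degree, and then lexicographically with $a>b>x>y>w$. We get the reductions
\begin{gather*}
xy\to-yx,\qquad bay\to-x^2-yba,\qquad bw\to y^2b,\\
ay^2\to wa,\qquad ab\to0,\qquad ax^2\to-ayba.
\end{gather*}
The ambiguities are $bay^2$, $abay$, $abw$ and $ax^2y$. Along either route, they reduce to $y^2ba$, $0$, $0$ and $ayx^2$, respectively. By the diamond lemma, $\Lambda$ has the basis
\begin{equation}\label{eq:basis}
y^ix^j(bax)^lp,\qquad w^i,\qquad w^ia,\qquad w^iax(bax)^lp,\qquad w^iayx^j(bax)^lp,
\end{equation}
where $i,j,l\geqslant0$ and $p\in\{\varepsilon_1,b,ba\}$. Counting these paths gives the Hilbert series
\[
\frac1{(1-q^2)(1-q^3)(1-q^7)}
\begin{pmatrix}\dfrac{1-q^3+q^6}{1+q^2}&q^2\\[2mm] q^2&1+q^4\end{pmatrix}=H(q)^{-1}.
\]

The sequences in the statement are the standard complexes of a Jacobian algebra; see \cite{Bo}. The last three terms correspond to relations, arrows and the vertex, and the leftmost map is left multiplication by the arrows ending at that vertex. This map is injective, since left multiplication by $\sigma$ is injective on the basis \eqref{eq:basis}. Only exactness at the relation term remains, and it follows from the Hilbert series.

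(2) The element $\sigma$ is central by \eqref{eq:rel}. We have $ax^2=-ayba$ and $x^2b=-bayb$, so $\xi$ is central. In particular $x^2$ commutes with $ba$, so $x$ commutes with $\eta$. Moreover,
\[
[y,\eta]=[yba+bay,x]=0,\qquad a\eta=axba=\eta a,\qquad \eta b=baxb=b\eta,
\]
and $\eta$ commutes with $w=\sigma\varepsilon_0$. Thus $\eta$ is central.

Modulo $\sigma,\xi,\eta$, we have $w=y^2=x^2=0$ and $(bax)^2=-xbabax=0$. By \eqref{eq:basis}, this quotient is finite-dimensional. So $\Lambda$ is finite over the subalgebra generated by $\sigma,\xi,\eta$. This subalgebra is a polynomial ring, as $\Lambda$ has GK-dimension $3$.

Reversing paths and exchanging $a$ with $b$ is an anti-automorphism of $\Lambda$. So the standard complexes for left modules are also exact. They are the duals of the complexes in (1). Hence $\Lambda$ has depth $3$, and it is free over $k[\sigma,\xi,\eta]$.
\end{proof}

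\subsection{An Ore extension and its covering}
Let $\tau$ be the automorphism of $\Lambda$ that multiplies $x,a,b$ by $\omega$ and fixes $y,w$. Define a $\tau$-derivation of the path algebra, with $\delta(pp')=\delta(p)p'+\tau(p)\delta(p')$, by
\[
\delta(y)=x,\qquad \delta(x)=-\omega^2ba,\qquad \delta(a)=\delta(b)=\delta(w)=\delta(\varepsilon_v)=0.
\]
Then $\delta(y^2)=xy+yx$, and
\begin{align*}
\delta(xy+yx)&=-\omega^2(x^2+yba+bay),\\
\delta(x^2+yba+bay)&=-\omega^2(bax+\omega xba)+xba+\omega^2bax=0.
\end{align*}
So $\delta$ descends to $\Lambda$. It has degree $1$, and $\tau\delta=\omega\delta\tau$.

Let $D$ be a polynomial ring in $d-4\geqslant0$ variables and let $f\in D$. Form the Ore extension
\[
E=(\Lambda\otimes D)[u;\tau,f\delta],\qquad up=\tau(p)u+f\delta(p),
\]
graded by $\deg D=0$ and $\deg u=1$. In particular,
\begin{equation}\label{eq:uy}
uy-yu=fx.
\end{equation}

The elements $\sigma$ and $\eta$ are fixed by $\tau$ and killed by $\delta$. So is $\xi^3$, because $\xi$ is central in $\Lambda$ and $\tau(\xi)=\omega^2\xi$. The quantum binomial formula gives $u^3p=pu^3+f^3\delta^3(p)$, and $\delta^3$ kills every arrow. Therefore
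\[
R=D[\sigma^3,\xi^3,\eta^3,u^3]
\]
is a central polynomial subring in $d$ variables, concentrated in degrees divisible by $3$. The algebra $E$ is a free $R$-module of finite rank.

Let $B$ be the $\ZZ/3$-covering of $E$. It consists of the matrices $(p_{ij})_{i,j\in\ZZ/3}$ in which $p_{ij}\in E$ has degree congruent to $j-i$. Its modules are the $\ZZ/3$-graded $E$-modules. The algebra $B$ inherits the $\mathbb N$-grading of $E$, and its degree zero part is $D^6$, with vertex idempotents $e_{v,i}$ for $v\in\{0,1\}$ and $i\in\ZZ/3$. Put
\[
L_{v,i}=e_{v,i}B/e_{v,i}B_{>0},\qquad Z=\Spec R/R_{>0}\cong\Spec D.
\]
For a closed point $c$ of $\Spec D$, the fibre $B_c$ is the algebra obtained by the same construction from the data $(k,f(c))$. For a principal open set $V\subseteq\Spec D$, the subscript $V$ denotes localization.

\begin{proposition}\label{prop:B}
The algebra $B$ is a non-singular $R$-order, and $\nu(e_{v,i}B)\cong e_{v,i}B$ for all $v,i$.
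\end{proposition}

\begin{proof}
By \cite[Theorem 7.5.3]{MR}, $E$ has global dimension at most $d$. A $\ZZ/3$-graded $E$-module is graded projective if and only if it is projective, so the same bound holds for $B$. Both are non-singular by Lemma \ref{lem:orders}(1).

Thus $(E\varepsilon_v)^\vee$ is a graded projective module. It is a sum of shifts of the $\varepsilon_0E$ and $\varepsilon_1E$, and it is determined by its Hilbert series over $D$. The Hilbert series of $E$ is the symmetric matrix $h(q)=(1-q)^{-1}H(q)^{-1}$, and $h(q^{-1})=q^9h(q)$. The degrees of the four generators of $R$ over $D$ add up to $54$. Hence $(E\varepsilon_v)^\vee\cong\varepsilon_vE(45)$. Since $3$ divides $45$, the assertion for $B$ follows.
\end{proof}

Let $F_\bullet$ be one of the resolutions in Lemma \ref{lem:Lambda}(1). Then $F_\bullet\otimes_\Lambda E$ resolves the module $D[u]$, on which all arrows of $\Lambda$ act as zero. Lifting multiplication by $u$ and taking the cone, we obtain a projective resolution of $D[u]/(u)$ with terms
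\begin{equation}\label{eq:cone}
(F_j\oplus F_{j-1}(-1))\otimes_\Lambda E,\qquad 0\leqslant j\leqslant4.
\end{equation}
Reading degrees modulo $3$, this is a resolution of $L_{v,i}$ over $B$.

\subsection{Euler forms}
Let $\epsilon_0,\epsilon_1,\epsilon_2$ be the standard basis of $\ZZ^3$, and let $g$ be its cyclic shift. Let
\[
(\gamma,\gamma')=\sum_{i\in\ZZ/3}(\gamma_i-\gamma_{i+1})(\gamma'_i-\gamma'_{i+1})
\]
be the form with matrix $(1-g)(1-g^2)$. It is even and positive semidefinite, and its radical consists of the constant vectors. Modulo the radical, the vectors of square $2$ are the $\pm\epsilon_i$. Substituting $\pm g$ for $q$ gives
\begin{equation}\label{eq:Hg}
H(g)=(1-g^2)\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
H(-g)=(1-g^2)\begin{pmatrix}1&1\\1&3\end{pmatrix}.
\end{equation}

Let $F$ be a complex over $B$ or $B_V$ whose total cohomology is finite over the base. Define $\alpha(F),\beta(F),\gamma(F)\in\ZZ^3$ by
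\[
\alpha_i(F)=\sum_j(-1)^j\rank_DH^j(F)e_{0,i},\qquad
\beta_i(F)=\sum_j(-1)^j\rank_DH^j(F)e_{1,i},
\]
and $\gamma=\alpha+\beta$. Over a fibre $B_c$, ranks are dimensions. These vectors do not change when $F$ is replaced by its derived fibre $F_c=F\otimes^L_Dk(c)$.

\begin{lemma}\label{lem:euler}
\begin{itemize}
\item[(1)] Let $F$ be perfect over $B_V$ or over $B_c$, where $c\in V$. For a finite-dimensional $B_c$-module $Y$, the number $\chi(F,Y)$ depends only on the dimension vector of $Y$.
\item[(2)] If $F,G\in\per B_V$ have total cohomology finite over $D_V$, then
\[
\sum_j(-1)^j\rank_D\Hom(F,G[j])=(\gamma(F),\gamma(G)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let a homogeneous element $p\in B_c$ act on $Y\otimes k[\lambda]$ as $\lambda^{\deg p}p$. This is a flat family joining $Y$ to a sum of graded simple modules with the same dimension vector. The function $\chi(F,-)$ is constant on it.

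(2) The left side equals $\chi(F_c,G_c)$, computed over $B_c$. By (1) and its analogue for left modules, together with $k$-linear duality, this depends only on the dimension vectors of $F_c$ and $G_c$. On the graded simple modules, \eqref{eq:cone} shows that the Euler form has matrix $(1-g)H(g)$. Now apply \eqref{eq:Hg}.
\end{proof}

From now on, put
\[
e=1-e_{1,0},\qquad P=e_{1,0}B,\qquad Q=eB,\qquad L=L_{1,0}.
\]

\begin{lemma}\label{lem:simples}
\begin{itemize}
\item[(1)] The modules $L_{0,i}$ are spherical families, and $\langle L_{0,0},L_{0,1}\rangle=-1$.
\item[(2)] There are $Q_0^\circ,Q_1^\circ,Q_2^\circ\in\add Q$, each a direct sum of modules $e_{v,i}B$, such that after inverting $f$ there is an exact sequence
\begin{equation}\label{eq:sph}
0\to P\to Q_2^\circ\to Q_1^\circ\to Q_0^\circ\to P\to L\to0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $v=0$, the generators of \eqref{eq:cone} at the vertex $0$ have degrees
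\[
\{0\},\quad\{1,4\},\quad\{4,5\},\quad\{5,8\},\quad\{9\}
\]
for $j=0,\dots,4$. Only the first and the last are divisible by $3$. So $\Ext^j_B(L_{0,i},L_{0,i})$ is $D$ for $j=0,4$, and is zero otherwise. The pairing is $(\epsilon_0,\epsilon_1)=-1$ by Lemma \ref{lem:euler}.

(2) After inverting $f$ and replacing $u$ by $u/f$, the algebra is obtained by base change from the case $D=k$, $f=1$. Consider this case. Let $m_j$ be the multiplicity of $P$ in the $j$-th term of the minimal graded resolution of $L$. By \eqref{eq:cone}, the resolution has length at most $4$, and its term in position $4$ is a summand of $P$.

The only generator of $B$ that is a loop at $(1,0)$ is $x$, and it is redundant by \eqref{eq:uy}. So $m_1=0$. By Proposition \ref{prop:B},
\[
\RHom_B(L,e_{v,i}B)\cong\RHom_R(Le_{v,i},R).
\]
Hence the dual of the minimal resolution of $L$ is the minimal resolution of the simple left module at $(1,0)$. It follows that $m_4=1$ and $m_3=0$. Finally $\chi(L,L)=2$ gives $m_2=0$.
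\end{proof}

\section{Spherical objects in the special fibres}\label{sec:spherical}

The next proposition is the source of the obstruction. It shows, for example, that no spherical object of a special fibre has the dimension vector of $L$.

\begin{proposition}\label{prop:parity}
Suppose that $f(c)=0$. Let $F\in\per B_c$ have finite-dimensional total cohomology, and suppose that $\Ext^j(F,F)$ is one-dimensional for $j=0,4$ and zero otherwise. Then
\[
\beta_0(F)\equiv\beta_1(F)\equiv\beta_2(F)\pmod2 .
\]
\end{proposition}

\begin{proof}
The algebra $B_c$ is the covering of $\Lambda[u;\tau]$. It has a second positive grading, which we call \emph{weight}. The weight agrees with the degree on $\Lambda$, while $u$ has weight $2$.

We first show that $F$ can be graded by weight, following \cite{KMV}. Since $\End(F)=k$, the cohomology of $F$ is supported at a single maximal ideal of $R_c$. This ideal is the irrelevant one. Indeed, otherwise $F$ would be orthogonal to all graded simple modules, and Lemma \ref{lem:euler}(1) would give $\chi(F,F)=0$.

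So we may regard $F$ as a bounded complex $(\widehat F,\partial)$ of finite direct sums of the modules $e_{v,i}\widehat B_c$, where $\widehat B_c$ is the completion. Let $\nabla_0$ act on each term by the Euler derivation for the weight. Then $[\nabla_0,\partial]$ is a $\widehat B_c$-linear cocycle of degree one. As $\Ext^1(F,F)=0$, it equals $[h,\partial]$ for some $\widehat B_c$-linear map $h$ of degree zero. The operator $\nabla=\nabla_0-h$ commutes with $\partial$, and
\[
\nabla(mp)=\nabla(m)p+n\,mp\qquad\text{for $p$ of weight $n$}.
\]
It acts on the finite-dimensional quotients $\widehat F/\widehat F\widehat B_{c,\geqslant n}$. Thus each term is the product of its generalized eigenspaces, and we can choose its projective generators in these eigenspaces. With respect to such generators, the entries of $\partial$ are homogeneous. Choosing a representative for each coset of $\ZZ$ in $k$ turns the eigenvalues into integer weights. Hence $F$ is isomorphic to a weight graded complex.

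Let $\alpha',\beta'$ be defined like $\alpha(F),\beta(F)$, but with the part of weight $n$ counted with the extra sign $(-1)^n$. Then $\beta'\equiv\beta(F)\pmod2$. The resolutions \eqref{eq:cone} are weight graded, so the signed Euler form has matrix $(1-g)H(-g)$ on the simple modules of weight zero. By \eqref{eq:Hg},
\[
\sum_{j,n}(-1)^{j+n}\dim\Ext^j(F,F)_n=(\alpha'+\beta',\alpha'+\beta')+2(\beta',\beta').
\]
The left side is at most $2$. If $\beta'$ were not constant, the right side would be at least $4$. So $\beta'$ is constant.
\end{proof}

We now apply this to spherical families. A derived equivalence need not respect $R$, so we must first recover $D$ from Definition \ref{def:family}.

\begin{proposition}\label{prop:families}
Let $C$ be an $R$-order. Suppose that $\Spec D$ is covered by nonempty principal open sets $V_j$, with $R$-linear equivalences $\Phi_j\colon\per C_{V_j}\to\per B_{V_j}$. Let $\cF\in\per C$ be a spherical family, and put $\cF_j=\Phi_j(\cF_{V_j})$. Then
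\begin{itemize}
\item[(1)] $\cF$ is supported on $Z$, and $D\to\End(\cF)$ is an isomorphism;
\item[(2)] $\langle\cF,\cG\rangle=(\gamma(\cF_j),\gamma(\cG_j))$ for every spherical family $\cG$, and in particular $\gamma(\cF_j)$ has square $2$;
\item[(3)] if $V_j$ contains a zero of $f$, then $\beta(\cF_j)$ is constant modulo $2$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $O=\End(\cF)$, and let $\mathfrak a$ be the kernel of $R\to O$. Since $O$ is finite over $R$, the ideal $\mathfrak a$ is a prime with $\dim R/\mathfrak a=d-4$. Choose $r_1,\dots,r_{d-4}\in R$ giving a Noether normalization of $R/\mathfrak a$, and let $K$ be the Koszul complex of these elements on $\cF$. Then $K$ has finite-dimensional total cohomology, and
\[
\chi(\cF,K)=2\dim_kO/(r_1,\dots,r_{d-4})\neq0 .
\]
So $\chi(\cF,S)\neq0$ for some finite-dimensional simple $C$-module $S$. It lies over a closed point $c$ of some $V_j$.

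Apply $\Phi_j$ and Lemma \ref{lem:euler}(1). We find a vertex $(v,i)$ with $\chi(\cF_j,(L_{v,i})_c)\neq0$. So some cohomology module of $\RHom(\cF_j,(L_{v,i})_{V_j})$ has positive rank over $D=R/R_{>0}$. This module is killed by $\mathfrak a$, so $\mathfrak a\subseteq R_{>0}$. Comparing dimensions gives $\mathfrak a=R_{>0}$. Thus $\cF$ and all the $\cF_j$ are supported on $Z$, and their total cohomology is finite over the base.

The polynomial ring $O$ is finite over $D$ and has the same dimension. So it is projective over $D$, say of rank $n$. Its fraction field acts on the generic fibre of the cohomology of $\cF_j$. Hence $\gamma(\cF_j)=n\gamma'$ for some $\gamma'\in\ZZ^3$. By Lemma \ref{lem:euler}(2), $2n=n^2(\gamma',\gamma')$. The form is even, so $n=1$ and $O=D$.

(2) This follows from (1) and Lemma \ref{lem:euler}(2).

(3) Let $c\in V_j$ be a zero of $f$. By (1) and base change, the fibre $(\cF_j)_c$ satisfies the hypotheses of Proposition \ref{prop:parity}.
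\end{proof}

\section{Two noncommutative resolutions}\label{sec:res}

In this section $f\neq0$. Put
\[
A=eBe,\qquad X=Pe,\qquad M=Be=A\oplus X.
\]

\begin{lemma}\label{lem:A}
The algebra $A$ is a Gorenstein $R$-order, and every MCM $A$-module is projective outside $Z$. Moreover, $B=\End_A(M)$ is a noncommutative resolution of $A$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:B} gives $A^\vee\cong A$ as right modules. The algebra $B/BeB$ is generated over $D$ by the loop $x$, and $x^2=0$ in it by \eqref{eq:rel}. So it is supported on $Z$. Outside $Z$, the algebra $A$ is therefore Morita equivalent to $B$, and Lemma \ref{lem:orders}(2) applies. The natural map $B\to\End_A(M)$ is a map of reflexive $R$-modules which is bijective outside $Z$. Since $Z$ has codimension $4$, it is bijective.
\end{proof}

In particular, $(-)e$ is an equivalence $\proj B\to\add M$, with inverse $\Hom_A(M,-)$.

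\subsection{The triple mutation}
Choose an exact sequence of $A$-modules
\begin{equation}\label{eq:syz}
0\to Y\to Q_2e\to Q_1e\to Q_0e\to X\to0,
\end{equation}
where each $Q_j$ is a finite direct sum of copies of $Q$. Then $Y$ is MCM. Let
\[
U=(Q_2\to Q_1\to Q_0\to P)
\]
be the corresponding complex over $\proj B$, placed in degrees $0,1,2,3$. The complex $Ue$ is quasi-isomorphic to $Y$. The following is an instance of the mutation of \cite{IW2}.

\begin{proposition}\label{prop:mutation}
For every $Q'\in\add Q$, the complex $T=Q\oplus Q'\oplus U$ is a tilting complex over $B$. Its endomorphism ring is $\End_A(A\oplus Q'e\oplus Y)$, and this is a non-singular $R$-order.
\end{proposition}

\begin{proof}
Clearly $T$ generates $\per B$. By Proposition \ref{prop:B}, $\nu$ is an autoequivalence of $\proj B$ preserving $\add P$ and $\add Q$. So each $T'\in\{T,\nu T\}$ is concentrated in degrees $0,\dots,3$, has terms in $\add Q$ in degrees $0,1,2$, and satisfies $\Hom(Q,T'[j])=0$ for $j>0$. Filtering the first argument by its terms, we obtain
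\[
\Hom(T',T''[j])=0\qquad\text{for $j>0$ and $T',T''\in\{T,\nu T\}$}.
\]
By Lemma \ref{lem:orders}(3), neither $\Hom^\bullet(T,T)$ nor its $R$-dual has cohomology in positive degrees. This bounded complex of projective $R$-modules is therefore homotopy equivalent to a projective module in degree $0$. So $T$ is tilting, and $C=\End(T)$ is an $R$-order of finite global dimension.

The derived equivalence sends $\nu T$ to $C^\vee$. Hence $C^\vee$ generates $\per C$ and $\Ext^j_C(C^\vee,C)=0$ for $j>0$. So $C^\vee$ is a progenerator, and $C$ is non-singular by Lemma \ref{lem:orders}(2).

Finally, $H^0(-)e$ gives a homomorphism $C\to\End_A(A\oplus Q'e\oplus Y)$. It is bijective outside $Z$, and both sides are reflexive. So it is bijective.
\end{proof}

\subsection{Gluing}
Let $V_1,V_2$ be principal open sets covering $\Spec D$, with $V_1\cap V_2=\{f\neq0\}$. Put
\[
Q'=Q_2^\circ\oplus Q_1\oplus Q_0^\circ,\qquad Q''=Q_2\oplus Q_1^\circ\oplus Q_0.
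\]
Apply $(-)e$ to \eqref{eq:sph}. Since $Le=0$, the result shows that $X$ is a third syzygy of itself over $V_1\cap V_2$. Comparing with \eqref{eq:syz} by Schanuel's lemma gives an isomorphism
\begin{equation}\label{eq:glue}
Y\oplus Q'e\cong X\oplus Q''e\qquad\text{over }V_1\cap V_2.
\end{equation}
Let $X'$ be the $A$-module obtained by gluing $(Y\oplus Q'e)_{V_1}$ to $(X\oplus Q''e)_{V_2}$ along \eqref{eq:glue}. Define
\[
M'=A\oplus X',\qquad B'=\End_A(M').
\]

\begin{proposition}\label{prop:glue}
The algebra $B'$ is a noncommutative resolution of $A$, and there are $R$-linear equivalences
$\Phi_j\colon\per B'_{V_j}\to\per B_{V_j}$ for $j=1,2$ with the following property. If $\cF\in\per B'$ is supported on $Z$ and $\cF_j=\Phi_j(\cF_{V_j})$, then
\begin{equation}\label{eq:reflection}
\alpha(\cF_2)=\alpha(\cF_1),\qquad
\beta(\cF_2)=\beta(\cF_1)-(\epsilon_0,\gamma(\cF_1))\,\epsilon_0 .
\end{equation}
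\end{proposition}

\begin{proof}
The module $M'$ is an MCM generator, and it is projective outside $Z$ by Lemma \ref{lem:A}. Over $V_1$, the algebra $B'$ is the endomorphism ring of the tilting complex $Q\oplus Q'\oplus U$. Over $V_2$, it is the endomorphism ring of the progenerator $Q\oplus Q''\oplus P$. Being a non-singular order is a local property, so the first assertion follows from Propositions \ref{prop:B} and \ref{prop:mutation}.

Let $\Phi_1$ and $\Phi_2$ be the equivalences defined by these two objects. For each of the five vertices $(v,i)\neq(1,0)$, both send $\Hom_A(M',e_{v,i}A)$ to $e_{v,i}B$. So the ranks of $\cF_1$ and $\cF_2$ agree at these vertices.

They send $\Hom_A(M',X')$ to $Q'\oplus U$ and to $Q''\oplus P$, respectively. Write $\rho(G,F)$ for the alternating sum of the ranks of the $D$-modules $\Hom(G,F[j])$. Then
\[
\rho(Q'\oplus U,\cF_1)=\rho(Q''\oplus P,\cF_2).
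\]
Over $V_1\cap V_2$, the sequence \eqref{eq:sph} gives $[L]=2[P]-[Q_0^\circ]+[Q_1^\circ]-[Q_2^\circ]$ in the Grothendieck group. Also $[U]=[Q_2]-[Q_1]+[Q_0]-[P]$. Hence
\[
[Q'\oplus U]=[Q''\oplus P]-[L].
\]
Since $\rho(Q'',\cF_1)=\rho(Q'',\cF_2)$, we get $\beta_0(\cF_2)=\beta_0(\cF_1)-\rho(L,\cF_1)$. By Lemma \ref{lem:euler}(2), $\rho(L,\cF_1)=(\epsilon_0,\gamma(\cF_1))$.
\end{proof}

\section{The noncommutative Bondal--Orlov conjecture}\label{sec:main}

\subsection{Resolutions that are not derived equivalent}
Let $d\geqslant5$, and let $z$ be one of the variables of $D$. Take
\[
f=z(z-1),\qquad V_1=\{z\neq1\},\qquad V_2=\{z\neq0\}.
\]

\begin{theorem}\label{thm:main}
The algebras $B$ and $B'$ are noncommutative resolutions of the $d$-dimensional Gorenstein order $A$. They are derived equivalent over $V_1$ and over $V_2$, but they are not derived equivalent as $k$-algebras.
\end{theorem}

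\begin{proof}
By Lemma \ref{lem:A} and Proposition \ref{prop:glue}, only the last assertion remains.

Let $\cF$ be a spherical family over $B'$. Each of $V_1$ and $V_2$ contains a zero of $f$. By Proposition \ref{prop:families}(3), both $\beta(\cF_1)$ and $\beta(\cF_2)$ are constant modulo $2$. By \eqref{eq:reflection}, they differ by $(\epsilon_0,\gamma(\cF_1))\epsilon_0$. So $(\epsilon_0,\gamma(\cF_1))$ is even.

By Proposition \ref{prop:families}(2), $\gamma(\cF_1)$ has square $2$, so it is $\pm\epsilon_i$ modulo the radical. Since $(\epsilon_0,\epsilon_1)=(\epsilon_0,\epsilon_2)=-1$, we must have $i=0$. It follows that
\[
\langle\cF,\cG\rangle=\pm2
\]
for any two spherical families $\cF,\cG$ over $B'$. On the other hand, $B$ has two spherical families with pairing $-1$, by Lemma \ref{lem:simples}(1). Therefore $\per B$ and $\per B'$ are not equivalent. Both algebras have finite global dimension, so these are their bounded derived categories.
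\end{proof}

\subsection{Equivalences of noncommutative quasi-projective spaces}
Now take
\[
d=5,\qquad D=k[z],\qquad f=z,\qquad V_1=\Spec D,\qquad V_2=\{z\neq0\}.
\]
Grade $B$ by weight, where $z$ has weight $1$, $u$ has weight $2$, and weight agrees with degree on $\Lambda$. Then $B$ is a locally finite $\mathbb N$-graded algebra, and $R$ is connected graded. Choose \eqref{eq:syz} to be graded. Then $X'=Y\oplus Q'e$ is graded, $B'$ is commonly graded, and
\[
N=\Hom_A(M,M')
\]
is a graded $(B',B)$-bimodule.

\begin{theorem}\label{thm:graded}
\begin{itemize}
\item[(1)] $B$ and $B'$ are noetherian commonly graded AS-regular algebras of dimension $5$.
\item[(2)] $N$ induces an equivalence $\Theta\colon(\qgr B',s)\to(\qgr B,s)$.
\item[(3)] There is no triangle equivalence $\Psi\colon\Db(\gr B')\to\Db(\gr B)$ commuting with the degree shift such that $\pi_B\Psi\cong\Theta\pi_{B'}$.
\end{itemize}
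\end{theorem}

\begin{proof}
(1) Let $C$ be $B$ or $B'$. It is a graded non-singular $R$-order, and $C^\vee$ is an invertible bimodule. For a graded simple module $S$,
\[
\RHom_C(S,C^\vee)\cong\RHom_R(S,R)
\]
is a shift of the $k$-dual of $S$, placed in cohomological degree $5$. The same holds for left modules. This gives the AS-regular condition.

(2) Outside $Z$, both $M$ and $M'$ are progenerators. Where $z\neq0$, they have the same additive closure by \eqref{eq:glue}. So the two pairings of the Morita context formed by $N$ and $\Hom_A(M',M)$ are surjective away from the irrelevant ideal of $R$. Their cokernels are finite-dimensional, and \cite[Theorem 2.6]{LW} applies.

(3) Suppose that $\Psi$ exists, and let $\cF=\Psi^{-1}(L_{0,1})$. Since $\Psi$ commutes with the degree shift, $\cF$ is a spherical family over $B'$ once its grading is forgotten.

Over $V_2$, we have $\Phi_2=-\otimes_{B'}N$. So the compatibility of $\Psi$ with $\Theta$ gives $\alpha(\cF_2)=\epsilon_1$ and $\beta(\cF_2)=0$. The transformation \eqref{eq:reflection} is an involution, and hence
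\[
\beta(\cF_1)=-(\epsilon_0,\epsilon_1)\,\epsilon_0=\epsilon_0 .
\]
This vector is not constant modulo $2$. As $V_1$ contains the zero of $f$, this contradicts Proposition \ref{prop:families}(3).
\end{proof}

\end{document}
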